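\documentclass[oneside,english,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{The speed of excited random walk is singular at zero bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}

Excited random walk moves on $\Z^d$ like simple random walk, with one exception: when it leaves a vertex for the first time, the right and left neighbors get probabilities $\frac1{2d}+\eps$ and $\frac1{2d}-\eps$. Its speed is therefore $2\eps$ times the fraction of time spent at new vertices. Benjamini and Wilson \cite{BW}, who introduced the model, showed that the speed is positive for $d\ge4$. Kozma proved that $\liminf R(n)_1/n>0$ for $d=3$ \cite{K03}, and later for $d=2$ \cite{K05}. B\'erard and Ram\'\i rez \cite{BR} showed that $R(n)_1/n$ converges almost surely to a constant $v=v(\eps)>0$ for all $d\ge2$, and proved a central limit theorem. See \cite{MPRV} for a much wider class of walks.

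Less is known about the function $v(\eps)$. Van der Hofstad and Holmes \cite{HH} used an expansion to show that it increases when $d\ge9$. The work closest to ours is by Pham, who proved that $v$ is $C^\infty$ on $(0,\frac1{2d})$ \cite{P16} and studied its behavior at $0$ \cite{P15}. Let $\gamma$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. Pham showed that $v/\eps\to2\gamma$ for $d\ge4$, that $v/\eps\to0$ for $d=2$, and that $\limsup v/\eps\le2\gamma$ for $d=3$. He left open the existence of $v'(0)$ for $d=3$, the continuity of $v'$ at $0$, and the existence of $v''(0)$.

In this paper we find the speed up to and including its first non-analytic term, in every dimension. In the setting of \cite{K03} the result is as follows.

\begin{thm}\label{thm:three}
Let $d=3$, so that $\gamma=0.6594\ldots$ For every $\delta>0$,
\[
\lim_{n\to\infty}\frac{R(n)_1}{n}=2\gamma\eps+\frac{18\gamma^3}{\pi}\eps^2+O(\eps^{3-\delta}).
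\]
\end{thm}

Reflection makes $v$ an odd function of $\eps$, so the second term is really a multiple of $\eps|\eps|$. A similar term is present in all higher dimensions. Put $\psi(\eps)=1$ for odd $d$ and $\psi(\eps)=\log(1/\eps)$ for even $d$, and let
\[
\kappa_d=\frac{\gamma^dd^{d-1}}{\pi^{d/2}}\cdot
\begin{cases}-\Gamma(1-d/2)& d\text{ odd},\\ 2(-1)^{d/2}/(d/2-1)!& d\text{ even}.\end{cases}
\]

\begin{thm}\label{thm:high}
Let $d\ge3$. There is an odd polynomial $Q$ of degree at most $d-1$, with $Q'(0)=2\gamma$, such that for all $k\ge0$ and $\delta>0$, as $\eps\downarrow0$,
\[
\Big(\frac{\partial}{\partial\eps}\Big)^k\Big(v(\eps)-Q(\eps)-\kappa_d\,\eps^{d-1}\psi(\eps)\Big)=O(\eps^{d-k-\delta}).
\]
\end{thm}

Theorem \ref{thm:three} is the case $d=3$, $k=0$. Since $\kappa_d\ne0$, theorem \ref{thm:high} and \cite{P16} determine how smooth the speed is.

\begin{cor*}
For $d\ge3$ the odd function $v$ is of class $C^{d-2}$ on $(-\frac1{2d},\frac1{2d})$, and has no derivative of order $d-1$ at $0$.
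\end{cor*}

This answers Pham's three questions for $d\ge3$. For example, when $d=3$ the derivative $v'$ is continuous, while $v''$ jumps at $0$ from $-36\gamma^3/\pi$ to $36\gamma^3/\pi$. In the plane the leading term is already singular.

\begin{thm}\label{thm:two}
Let $d=2$ and $L=\log(1/\eps)$. For every $\delta>0$, as $\eps\downarrow0$,
\[
v(\eps)=\frac{\pi\eps}{L+\log L+\log(\sqrt8/\pi)+O(L^{-1+\delta})}.
\]
\end{thm}

\subsection{About the proof}

Put a unit charge on every visited vertex, and consider the potential at the position of the walker. The kernel is the Green function $g_v$ of a walk with constant drift $v$. The walker always stands on a charge, so on average the potential loses $1$ per step. It gains $g_v(0)$ at every new vertex. If $\rho=v/2\eps$ is the frequency of new vertices, the balance reads
\[
\rho\,g_v(0)=1-\eps B.
\]
The correction $B$ appears because the true drift is intermittent. It is the covariance between being at a new vertex and the horizontal field of the charges. Without it we would have the closed equation $v=2\eps/g_v(0)$, and our theorems say that this equation has the correct leading singularity.

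In high dimensions the singularity lies behind several regular terms, to which $B$ does contribute. We never compute them. Instead we approximate $B$, with an error of about $m^{1-d/2}$, by a quantity that involves only the first $m$ steps. This quantity is analytic in $\eps$ and is controlled on a disc of radius $m^{-1/2}$. An argument in the style of Bernstein's converse theorems then shows that $B$ is a polynomial, up to an error which is small enough.

Several ingredients are borrowed. Potentials of the visited set and truncated Green functions were used by Bou-Rabee and Peres \cite{BP} for once-reinforced walk, and related arguments appear in \cite{N} and \cite{Q} for centrally excited and balanced excited walks. Lemma \ref{lem:apriori} uses a large time scale to control a smaller one, as does \cite{K03}. Section \ref{sec:der} makes quantitative the method of \cite{P16}, which combines a change of measure with the regeneration times of \cite{SZ,BR}.

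\subsection{The walk --- notations}

Let $\e=(1,0,\dots,0)$. Let $P_u$ be the law on the $2d$ unit vectors $\xi$ given by $P_u(\xi)=\frac1{2d}+\frac u2\xi_1$. Its mean is $u\e$. Fix $0<\eps\le\frac1{2d}$. The walk starts at $R(0)=0$, and $\F_n$ is its filtration. We write $x_n=R(n)_1$ and $V_n=\{R(0),\dots,R(n)\}$. We put $f_n=1$ if $R(n)\notin V_{n-1}$ (in particular $f_0=1$), and $f_n=0$ otherwise. Given $\F_n$, the step $R(n+1)-R(n)$ has law $P_{2\eps f_n}$.

Let $\Av$ denote the Ces\`aro limit in $n$. Since $x_n-2\eps\sum_{j<n}f_j$ is a martingale,
\[
\rho:=v/2\eps=\Av\E f_n.
\]
The natural length scale is $\ell=\eps^{-1}$ for $d\ge3$, and $\ell=\eps^{-1}\log(1/\eps)$ for $d=2$.

\subsection{Standard notations and facts}

The exponents $p,K<\infty$ and $\delta>0$ are always arbitrary. Constants $C,c$ may depend on them and on $d$, but never on $\eps$ or on times. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

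For $0\le u\le\frac1{2d}$, let $q^u_t$ be the law at time $t$ of the rate one continuous time walk with steps $P_u$, and let $g_u=\int_0^\infty q^u_t\,dt$. Put $D\phi(z)=\phi(z-\e)-\phi(z+\e)$. Then
\[
P_u*\phi=P_0*\phi+\tfrac u2D\phi,\qquad P_u*g_u=g_u-\mathbf 1_{\{0\}},\qquad\partial_uq^u_t=\tfrac t2Dq^u_t.
\]
Let $w_t(z)=(1+t)^{-d/2}\exp(-|z|/\sqrt{1+t})$. If $\nabla^k$ is a product of $k\le2$ nearest neighbor differences, then
\begin{equation}\label{eq:kernel}
|\nabla^kq^u_t(z)|\le C(1+t)^{-k/2}w_t(z-ut\e).
\end{equation}
This follows from Fourier inversion, after moving the contour by an imaginary vector of length $(1+t)^{-1/2}$ parallel to $z-ut\e$.

We also use Kac's moment bound. Suppose that $Z=\sum_j\mathbf 1_{E_j}$ with $E_j\in\F_j$, and that $\E(\sum_{j\ge s}\mathbf 1_{E_j}\mid\F_s)\le A$ for all $s$. Expanding the power gives, for integer $p\ge1$,
\begin{equation}\label{eq:kac}
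\E Z^p\le p!\,A^{p-1}\E Z.
\end{equation}

\section{The potential of the visited set}

\begin{lem}\label{lem:green}
For $d=2$ we have $g_u(0)=\frac1\pi\log(8/u^2)+O(u)$. For $d\ge3$ there is a polynomial $S$ with $S(0)=1/\gamma$ such that
\[
g_u(0)=S(u^2)-\frac{\kappa_d}{2^{d-1}\gamma^d}\,u^{d-2}\psi(u)+O(u^{d-\delta}).
\]
\end{lem}

\begin{proof}
Let $J(x)=e^{-x}I_0(x)$, where $I_0$ is the modified Bessel function. Let $\mu=(1-\sqrt{1-d^2u^2})/d=\frac d2u^2+O(u^4)$. The coordinates are independent, so
\[
g_u(0)=\int_0^\infty e^{-\mu t}J\big((1-d\mu)t/d\big)J(t/d)^{d-1}\,dt.
\]
For $d=2$, dropping the factor $1-d\mu$ causes a relative error $O(\mu)$. What remains is $\frac2{\pi(1+\mu)}$ times the complete elliptic integral of the first kind with modulus $\frac1{1+\mu}$. This equals $\frac1\pi\log(8/\mu)+O(\mu\log\frac1\mu)$.

For $d\ge3$, use the asymptotic series of $J$. For $t\ge1$, uniformly in small complex $\mu$, the product of the $J$'s is
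\[
\Big(\frac d{2\pi t}\Big)^{d/2}\sum_{i=0}^dc_i(\mu)t^{-i}+O(t^{-3d/2-1}),
\]
where the $c_i$ are analytic and $c_0(0)=1$. The remainder and the range $t\le1$ contribute a $C^d$ function of $\mu\ge0$. Up to an entire function of $\mu$, the integral $\int_1^\infty e^{-\mu t}t^{-1-s}dt$ equals $\Gamma(-s)\mu^s$ for non-integer $s>0$, and $(-\mu)^s\log(1/\mu)/s!$ for integer $s>0$. The term $i=0$, with $s=d/2-1$, gives the stated singularity. All other singular terms are $O(u^{d-\delta})$.
\end{proof}

\begin{lem}\label{lem:window}
Let $\eps\le\frac1{4d}$ and $k\le\eps^{-2}$. Consider three laws on sequences of $k$ steps: the steps of $R$ after time $n$ given $\F_n$, the first $k$ steps of $R$, and simple random walk. The density of any of them with respect to any other has $L^p$ norm at most $C$, and their total variation distances are at most $C\eps\sqrt k$. Moreover
\begin{equation}\label{eq:heat}
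\PP(R(n+k)-R(n)=z\mid\F_n)\le C\eps^{-\delta}w_k(z).
\end{equation}
\end{lem}

\begin{proof}
The density is a product of $k$ factors $1+O(\eps)$, each of conditional mean $1$. Its $p$-th moment is therefore at most $(1+C\eps^2)^k$. The case $p=2$ gives the total variation bound. By H\"older's inequality, the left side of (\ref{eq:heat}) is at most $C$ times the simple random walk probability raised to the power $1-1/p$. Apply the Gaussian upper bound and take $p$ large.
\end{proof}

The next lemma says that, seen from any time, the path before the last $\ell^2$ or so steps lies to the left.

\begin{lem}\label{lem:apriori}
Let $0<\eps\le\frac1{2d}$. For every $n$ there is a random variable $\Lambda=\Lambda_n\ge1$ with $\|\Lambda\|_p\le C$ such that
\begin{enumerate}
\item[(a)] $x_n-x_t>\sqrt{n-t}$ whenever $0\le t\le n-\Lambda\ell^2$;
\item[(b)] $x_t\le x_n+\Lambda\ell$ for all $t\le n$;
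\item[(c)] $\#\{y\in V_n:y_1\ge x_n-j\ell\}\le C(\Lambda+j^2)\ell/\eps$ for all real $j\ge1$.
\end{enumerate}
Moreover $v\ge c/\ell$.
\end{lem}

\begin{proof}
Put $k_i=2^i\lceil\ell^2\rceil$, $a_i=2^{i/20}\sqrt{k_i}$ and $b_i=2^{i/10}\sqrt{k_i}$. Let $N(s,t)=\sum_{s\le j<t}f_j$. Let $A_i$ be the event that
\begin{equation}\label{eq:azuma}
|x_t-x_s-2\eps N(s,t)|\le a_i\qquad\text{whenever }(n-2k_i)_+\le s\le t\le n.
\end{equation}
In particular, on $A_i$ we have $x_t\ge x_s-a_i$ for such $s,t$.

When $k_i\le n$ we need a second event. Write $\lambda=2^i$ and drop the index $i$ from $k,a,b$. Define
\[
T=k\lambda^{-3/10},\qquad G=\int_0^Tq^0_t\,dt,\qquad\Pi=\{y:y_1\ge x_{n-k}-a\},
\]
and for $t\ge n-k$ let $U_t(z)=\sum_{y\in V_t\cap\Pi}G(y-z)$. Then $0\le U_t\le T$, and $|\nabla U_t|\le C\sqrt T$ by (\ref{eq:kernel}). Let $A_i'$ be the event
\[
\sum_{t=n-k}^{n-1}\Big(U_t(R(t+1))-\E\big(U_t(R(t+1))\mid\F_t\big)\Big)\le\frac k8.
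\]
For $k_i>n$ let $A'_i$ be the sure event. By the maximal form of Azuma's inequality, $A_i\cap A_i'$ fails with probability at most $C\exp(-c2^{i/10})$. Let $i_0$ be a large constant, and let $I$ be the least $i\ge i_0$ such that $A_j\cap A_j'$ holds for all $j\ge i$. Then $\Lambda=2^{I+1}$ has bounded moments.

Call $i$ \emph{slow} if $k_i\le n$ and $x_n-x_{n-k_i}\le b_i$. If $j\ge I$ is not slow, then by (\ref{eq:azuma})
\begin{equation}\label{eq:fast}
x_n-x_t>b_j-a_j\qquad\text{for all }t\ge0\text{ with }k_j\le n-t<2k_j.
\end{equation}
We claim that no $i\ge I$ is slow. Otherwise take the largest slow $i$. Since $i_0$ is large, $b_j-a_j\ge b+a$ for all $j>i$. Hence (\ref{eq:fast}) shows that the walk does not visit $\Pi$ up to time $n-2k$. Let $s\le n-k$ be the time of its first visit to $\Pi$. Then $x_n-x_s\le b+a$, so (\ref{eq:azuma}) gives
\[
N:=N(s,n+1)\le2b/\eps.
\]
Also $\#(V_n\cap\Pi)\le N$, and $R(t)\in\Pi$ for $n-k\le t\le n$.

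Now $P_0*G-G=q^0_T-\mathbf 1_{\{0\}}$. Since $\eps\sqrt k\ge\sqrt\lambda$, we have $N\max q^0_T\le CN/T\le C\lambda^{-1/10}\le\frac12$. Therefore, for $n-k\le t<n$,
\[
\E\big(U_t(R(t+1))\mid\F_t\big)-U_t(R(t))\le-\tfrac12+C\eps\sqrt Tf_t.
\]
Further, $U_{t+1}(R(t+1))=U_t(R(t+1))+G(0)f_{t+1}$. Summing over $t$ and using $A'_i$ gives
\[
-T\le-\tfrac38k+\big(C\eps\sqrt T+G(0)\big)N.
\]
We have $G(0)\le C$ for $d\ge3$ and $G(0)\le C\log k$ for $d=2$. In both cases $G(0)/\eps\le C\ell\log\lambda$. As $T\le k/8$ and $\ell\le\sqrt{k/\lambda}$, we obtain
\[
k\le Cb\big(\sqrt T+\ell\log\lambda\big)\le Ck\big(\lambda^{-1/20}+\lambda^{-2/5}\log\lambda\big).
\]
This is false for large $i_0$, and the claim is proved.

Since $b_j-a_j\ge\sqrt{2k_j}$, (\ref{eq:fast}) now gives the inequality in (a) for all $t\le n-k_I$. This and (\ref{eq:azuma}) give (b). For (c), take the least $i\ge I$ with $2^i\ge j^2$. The first time $s$ with $x_s\ge x_n-j\ell$ satisfies $s>n-k_i$, so $2\eps N(s,n)\le j\ell+a_i$, and (c) follows.

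Finally, fix $i$, independent of $n$ and $\eps$, with $\PP(I\le i)\ge\frac12$. For $n\ge k_i$, on this event we have $2\eps N(n-k_i,n)\ge b_i-a_i\ge\sqrt{k_i}$. Taking expectations and averaging over $n$ gives $vk_i\ge\frac12\sqrt{k_i}$.
\end{proof}

From now on $\eps\le\frac1{4d}$. For a drift $u$ with $c/\ell\le u\le2\eps$, define
\begin{gather*}
W_n(t,z)=\sum_{y\in V_n}w_t(y-R(n)-z),\\
h_n(t)=\sum_{y\in V_n}Dq^u_t(y-R(n)),\qquad H_n=\int_0^\infty h_n(t)\,dt.
\end{gather*}
Note that always $W_n\le C$.

\begin{lem}\label{lem:field}
We have
\begin{align}
\|W_n(t,ut\e)\|_p&\le C(1+\eps t/\ell)^{-1}(1+t/\ell^2)^{-K},\label{eq:W}\\
|h_n(t)|&\le C(1+t)^{-1/2}W_n(t,ut\e),\label{eq:h}
\end{align}
and for $1\le k\le\min(t,n,\eps^{-2})$,
\begin{equation}\label{eq:dh}
\|h_n(t)-h_{n-k}(t)\|_p\le C\sqrt k\,t^{-1}\|W_{n-k}(t,ut\e)\|_{2p}+Ck\,t^{-(d+1)/2}.
\end{equation}
\end{lem}

\begin{proof}
In (\ref{eq:W}) we may assume $t\ge\ell/\eps$. For $y\in V_n$ we have $|y-R(n)-ut\e|\ge(x_n-y_1)_+$. If $ut\ge2\Lambda\ell$, then by lemma \ref{lem:apriori}(b) we may add $ut/2$ to the right side. Summing over $y$ with lemma \ref{lem:apriori}(c) gives
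\[
W_n(t,ut\e)\le\frac{C\ell}{\eps t}\Big(\Lambda+\frac t{\ell^2}\Big)\Big(\mathbf 1\{t\le C\Lambda\ell^2\}+e^{-c\sqrt t/\ell}\Big),
\]
which implies (\ref{eq:W}). The bound (\ref{eq:h}) follows from (\ref{eq:kernel}).

For (\ref{eq:dh}), the at most $k$ vertices of $V_n\setminus V_{n-k}$ give the second term. Let $\Delta=R(n)-R(n-k)$. By (\ref{eq:kernel}), the contribution of $V_{n-k}$ changes by at most $C|\Delta|e^{|\Delta|/\sqrt k}t^{-1}W_{n-k}(t,ut\e)$. The drift accumulated in $k$ steps is at most $2\sqrt k$, so by Azuma's inequality all exponential moments of $|\Delta|/\sqrt k$ are bounded.
\end{proof}

\begin{lem}\label{lem:balance}
$\rho\,g_u(0)=1-\Av\E\big((\eps f_n-u/2)H_n\big)$.
\end{lem}

\begin{proof}
Let $U_n=\sum_{y\in V_n}g_u(y-R(n))$. Since $R(n)\in V_n$ and
\[
P_{2\eps f_n}*g_u=g_u-\mathbf 1_{\{0\}}+(\eps f_n-u/2)Dg_u,
\]
we have
\[
\E U_{n+1}-\E U_n=-1+\E\big((\eps f_n-u/2)H_n\big)+g_u(0)\E f_{n+1}.
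\]
By (\ref{eq:kernel}) and (\ref{eq:W}), $\E U_n$ is bounded in $n$. Now average over $n$.
\end{proof}

\section{Two dimensions --- the logarithmic correction}

In this section $d=2$, $L=\log(1/\eps)$, and $\eps$ is small. Let $\gamma_k$ be the probability that simple random walk is at a new vertex at time $k$. Dvoretzky and Erd\H os \cite{DE} showed that $\gamma_k=\pi/\log k+O(\log\log k/\log^2k)$. A new vertex is in particular not among the previous $k$ positions, so lemma \ref{lem:window} gives
\begin{equation}\label{eq:fresh}
\E(f_{n+k}\mid\F_n)\le\gamma_k+C_1\eps\sqrt k\qquad(k\le\eps^{-2}).
\end{equation}

\begin{lem}\label{lem:plane}
$\|H_n\|_p\le CL^\delta/\eps$. Also $\|H_n-H_{n-k}\|_p\le CL\sqrt k$ for $1\le k\le\min(n,\eps^{-2})$.
\end{lem}

\begin{proof}
For the second bound, use (\ref{eq:h}) for $t\le k$, and (\ref{eq:dh}) with (\ref{eq:W}) for $t\ge k$.

For the first bound, the ranges $t\le\eps^{-2}$ and $t\ge\ell^2$ contribute $O(1/\eps)$ by (\ref{eq:W}) and (\ref{eq:h}). It is enough to show that
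\begin{equation}\label{eq:strip}
\|W_n(t,ut\e)\|_p\le CL^\delta/(\eps r)\qquad\text{when }r=\sqrt t\in[1/\eps,\ell],
\end{equation}
since the remaining range then contributes at most $CL^\delta\eps^{-1}\log L$. We may assume $\delta<1$, and that $p$ is a large integer.

Let $N=\lceil L^\delta\ell^2\rceil$. If $\Lambda\le L^\delta$, then by lemma \ref{lem:apriori}(a) the vertices of $V_{n-N}$ contribute at most $C\exp(-cL^{\delta/2})$ to $W_n$. The event $\Lambda>L^\delta$ has probability at most $CL^{-K}$. Both are negligible, because $\eps r\le L$.

Cut the plane into horizontal strips $\Sigma$ of width $r$. Let $Z_\Sigma$ count the new vertices found in $\Sigma$ at times in $(n-N,n]$. These vertices contribute at most $Cr^{-2}\max_\Sigma Z_\Sigma$ to $W_n$. Put $k=\lfloor1/\eps\rfloor\le r$. If $R(j+k)\in\Sigma$ then $R(j)$ is within $r$ of $\Sigma$, and $\E(f_{j+k}\mid\F_j)\le C/L$ by (\ref{eq:fresh}). The second coordinate of $R$ is a lazy simple random walk. Hence, given any past, its expected time within $r$ of $\Sigma$ during $N$ steps is at most $Cr\sqrt N$. So (\ref{eq:kac}) applies to $Z_\Sigma$ with $A=Cr\sqrt N/L$, and
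\[
\E\max_\Sigma Z_\Sigma^p\le p!\,A^{p-1}N\le CA^pL^3.
\]
Since $r^{-2}A\le CL^{\delta/2}/(\eps r)$, this proves (\ref{eq:strip}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:two}]
Take $k=\lfloor\eps^{-2}L^{-20}\rfloor$ and $u=2\eps\gamma_k$. Then $u\ge c/\ell$, and
\[
g_u(0)=\tfrac2\pi L+O(\log L),\qquad\gamma_kg_u(0)=1+O(L^{-1}\log L).
\]
By (\ref{eq:fresh}), the variable $Y_n=\gamma_k+C_1\eps\sqrt k-\E(f_n\mid\F_{n-k})$ is nonnegative. Put $y=\Av\E Y_n=\gamma_k-\rho+O(L^{-10})$. Using lemma \ref{lem:plane}, replace $H_n$ by $H_{n-k}$ and then condition on $\F_{n-k}$. This gives
\[
\E\big(\eps(f_n-\gamma_k)H_n\big)=-\E(Y_n\,\eps H_{n-k})+O(L^{-9}).
\]
By the same lemma, the event $|\eps H_{n-k}|>L^\delta$ contributes $O(L^{-9})$. Since $Y_n\ge0$, lemma \ref{lem:balance} gives
\begin{equation}\label{eq:two}
|\rho g_u(0)-1|\le L^\delta y+CL^{-9}.
\end{equation}
It follows that $yg_u(0)\le CL^{-1}\log L+L^\delta y$, so $y\le CL^{-2}\log L$. In particular $v/u=\rho/\gamma_k=1+O(L^{-1}\log L)$. Insert the bound on $y$ into (\ref{eq:two}), divide by $\rho$, and use lemma \ref{lem:green}:
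\[
\frac{2\eps}v=\frac1\rho=g_u(0)+O(L^{-1+2\delta})=\frac1\pi\log\frac8{v^2}+O(L^{-1+2\delta}).
\]
Finally $v=\frac{\pi\eps}L(1+O(L^{-1}\log L))$, and substituting this in the logarithm proves the theorem.
\end{proof}

\section{Three dimensions and above --- the expansion}

From now on $d\ge3$, $\alpha=d/2-1$ and $M=\eps^{-2}$. We take $u=v$, as lemma \ref{lem:apriori} allows. Lemma \ref{lem:balance} becomes
\begin{equation}\label{eq:balance}
\rho\,g_v(0)=1-\eps B,\qquad B=\Av\E\big((f_n-\rho)H_n\big).
\end{equation}

For a random variable $Y$ and a number $y>0$, write $Y\prec y$ if $\|Y\|_p\le C\eps^{-\delta}y$ for all $p$ and $\delta$, uniformly in $\eps$ and in all other parameters. Such bounds may be added, integrated and multiplied. They survive conditional expectation, and they absorb powers of $\log(1/\eps)$. We shall also use the following \emph{truncation rule}:
\[
Y\prec y,\quad0\le Z\prec\eps^{-C},\quad\E(Z\mid\F_n)\prec z,\quad z\ge\eps^C\quad\Longrightarrow\quad\E(|Y|Z\mid\F_n)\prec yz.
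\]
It holds because $\PP(|Y|>\eps^{-\delta}y)\le C\eps^K$.

\begin{lem}\label{lem:thin}
$W_n(t,z)\prec(1+t)^{-\alpha}(1+\eps|z|)^2$ for all $t\ge0$ and $z\in\mathbb R^d$.
\end{lem}

\begin{proof}
By summing over shells, it is enough to show that the time spent up to $n$ in the ball of radius $r\ge1$ around $R(n)+z$ is $\prec r^2(1+\eps|z|)^2$. By lemma \ref{lem:apriori}(a), a visit to this ball at time $s$ requires $n-s\le\Lambda M+(r+|z|)^2$. This settles the case $r\ge1/\eps$.

For $r<1/\eps$, divide time into blocks of $\lfloor M\rfloor$ steps, going back from $n$. Only the last $C\Lambda(1+\eps|z|)^2$ blocks matter. Fix a block, and for $y\in\Z^d$ let $Z_y$ be the time it spends within $r+\sqrt d$ of $y$. By (\ref{eq:heat}), the bound (\ref{eq:kac}) applies with
\[
A=C\eps^{-\delta}r^2\ge\sum_k\min\big(1,C\eps^{-\delta}r^d(1+k)^{-d/2}\big).
\]
Since $\sum_yZ_y\le Cr^dM\le C\eps^{-d-2}$, we get $\max_yZ_y\prec r^2$. Now sum over the blocks, using H\"older's inequality and the moments of $\Lambda$.
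\end{proof}

Together with (\ref{eq:heat}), the lemma gives
\begin{equation}\label{eq:hit}
\PP(R(n+k)+z\in V_n\mid\F_n)\prec(1+k)^{-\alpha}(1+\eps|z|)^2\qquad(k\le M).
\end{equation}
Next take a geometric mean of the lemma and (\ref{eq:W}), giving (\ref{eq:W}) a small weight and a large $K$. The result is
\begin{equation}\label{eq:Wv}
W_n(t,vt\e)\prec(1+t)^{-\alpha}(1+\eps^2t)^{-1}.
\end{equation}

We now measure how quickly the walk forgets its past. Let $\phi$ be a translation invariant function of finite paths. Write $\phi_{n,\tau}=\phi(R(n),\dots,R(\tau))$ and $\phi_\tau=\phi_{0,\tau}$. For example, $f_{n,\tau}$ is the indicator that $R(\tau)$ was not visited during $[n,\tau)$. Erasing the past changes both the value of $\phi$ and the later motion of the walk. The next lemma shows that only the first effect needs to be checked.

\begin{lem}\label{lem:memory}
Assume that $\phi_n\prec1$ and $\E(\phi_{n+s}-\phi_{n,n+s}\mid\F_n)\prec s^{-\alpha}$ for all $n$ and $1\le s\le M$. Then, in the same range,
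\[
\E(\phi_{n+s}\mid\F_n)-\E\phi_s\prec s^{-\alpha}.
\]
\end{lem}

\begin{proof}
The conclusion holds with the exponent $0$ in place of $\alpha$. We assume it with an exponent $a\in[0,\alpha]$, and prove it with the exponent $\min(\alpha,a+\frac14)$. Finitely many repetitions then prove the lemma.

Fix $s$. For a path $\omega$ of $j\le s$ steps, let $\Phi(\omega)$ be the expectation of $\phi_s$ given that the first $j$ steps of $R$ are those of $\omega$. For $j<s$ let $r(\omega)=\Phi(\omega^+)-\Phi(\omega^-)$, where $\omega^\pm$ is $\omega$ followed by the step $\pm\e$.

Consider the martingale $N_j=\Phi_{0,j}=\E(\phi_s\mid\F_j)$. By assumption $N_j-\E\phi_{s-j}\prec(1+s-j)^{-a}$. Subtracting the mean gives $N_j-N_0\prec(1+s-j)^{-a}$. Each step has probability at least $\frac1{4d}$, so $r_{0,j}^2\le C\,\E((N_{j+1}-N_j)^2\mid\F_j)$. Burkholder's inequality for the conditional square function now gives
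\begin{equation}\label{eq:square}
\Big(\sum_{j=0}^{s-k}r_{n,n+j}^2\Big)^{1/2}\prec k^{-a}\qquad(1\le k\le s)
\end{equation}
for $n=0$. By lemma \ref{lem:window} the same holds for all $n$.

Let $\chi_j=f_{n,n+j}-f_{n+j}\in\{0,1\}$. The process $\Phi_{n,n+j}$ would be a martingale if the step at time $n+j$ had law $P_{2\eps f_{n,n+j}}$. Its true law is $P_{2\eps f_{n+j}}$, and therefore
\begin{equation}\label{eq:duhamel}
\E(\phi_{n,n+s}\mid\F_n)-\E\phi_s=-\eps\sum_{j<s}\E(\chi_jr_{n,n+j}\mid\F_n).
\end{equation}
Group the terms according to $k\le s-j<2k$, where $k\le s$ is a power of $2$. Let $Z_k$ be the sum of the $\chi_j$ in a group. By Cauchy--Schwarz, (\ref{eq:square}) and truncation, and since $\eps\le s^{-1/2}$, the group contributes
\[
\prec s^{-1/2}k^{-a}z_k\qquad\text{whenever }\E(\sqrt{Z_k}\mid\F_n)\prec z_k\text{ and }z_k\ge\eps^C.
\]
Now $\chi_j=1$ forces $R(n+j)\in V_n$, so $\E(\chi_j\mid\F_n)\prec(1+j)^{-\alpha}$ by (\ref{eq:hit}).

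If $d=3$, then $\E(Z_k\mid\F_n)\prec ks^{-1/2}$. By Jensen's inequality we may take $z_k=k^{1/2}s^{-1/4}$. As $a\le\frac12$, the contribution is $\prec s^{-a-1/4}$.

If $d\ge4$, then $\alpha\ge1$ and we use $\sqrt{Z_k}\le Z_k$. We may take $z_k=ks^{-\alpha}\le(k/s)^\alpha$ for $k\le s/4$, and $z_k=1$ for $k>s/4$. In both cases the contribution is $\prec s^{-a-1/2}$.

Thus (\ref{eq:duhamel}) is $\prec s^{-a-1/4}$. Adding the hypothesis of the lemma completes the step.
\end{proof}

By (\ref{eq:hit}), the lemma applies to $\phi=f$. Put $\rho_s=\E f_s$. Taking expectations and averaging over $n$ identifies the limit, and we get
\begin{equation}\label{eq:mix}
\rho_s-\rho\prec s^{-\alpha},\qquad\E(f_{n+s}\mid\F_n)-\rho\prec s^{-\alpha}\qquad(1\le s\le M).
\end{equation}

\begin{lem}\label{lem:cov}
Let $1\le s\le M$ and $\tau=n+s$. Let $(Y_j)_{n\le j\le\tau}$ be adapted, with $Y_j\prec1$ and
\[
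\E(|Y_j-Y_{j-k}|\mid\F_n)\prec\sqrt k\,s^{-\alpha}\qquad\text{for }n+s/2\le j-k<j\le\tau.
\]
Then $\E((f_\tau-\rho)Y_\tau\mid\F_n)\prec s^{-\alpha}$.
\end{lem}

\begin{proof}
We may assume $s\ge2$. Let $k_0$ be the largest power of $2$ not exceeding $s/2$, and write
\[
Y_\tau=Y_{\tau-k_0}+\sum_{k=1,2,4,\dots,k_0}(Y_{\tau-\lfloor k/2\rfloor}-Y_{\tau-k}).
\]
Condition the first term on $\F_{\tau-k_0}$, and the term $k$ on $\F_{\tau-\lfloor k/2\rfloor}$. By (\ref{eq:mix}) and truncation they contribute $\prec k_0^{-\alpha}$ and $\prec k^{1/2-\alpha}s^{-\alpha}$ respectively. Since $\alpha\ge\frac12$, we are done.
\end{proof}

\begin{lem}\label{lem:approx}
For $1\le m\le M$ we have $B-B_m\prec m^{-\alpha}$, where
\[
B_m=\E\Big((f_m-\rho_m)\sum_{y\in V_m}\int_0^mDq_t^{2\eps\rho_m}(y-R(m))\,dt\Big).
\]
\end{lem}

\begin{proof}
\textbf{1. Cutting off the kernel.} Let $Y_j=\int_m^\infty h_j(t)\,dt$. By (\ref{eq:h}), (\ref{eq:dh}) and (\ref{eq:Wv}), we have $Y_j\prec m^{1/2-\alpha}\le1$, and $Y_j-Y_{j-k}\prec\sqrt k\,m^{-\alpha}$ for $k\le\min(j,m)$. Lemma \ref{lem:cov} with $s=m$ gives $\E((f_\tau-\rho)Y_\tau)\prec m^{-\alpha}$ for all $\tau\ge m$. It remains to treat
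\[
\phi_\tau=(f_\tau-\rho)\eta_\tau,\qquad\eta_\tau=\sum_{y\in V_\tau}DG(y-R(\tau)),\qquad G=\int_0^mq^v_t\,dt.
\]

\smallskip\noindent\textbf{2. Forgetting the past.} We check the hypotheses of lemma \ref{lem:memory} for $\phi$. For $t\le M$ we have $vt\le2\sqrt t$. So by (\ref{eq:kernel}), $|DG|\le C\theta_1$ and $|\nabla DG|\le C\theta_2$, where
\[
\theta_i(z)=\int_0^M(1+t)^{-i/2}w_t(z)\,dt.
\]
By lemma \ref{lem:thin}, $\sum_{y\in V_j}\theta_1(y-R(j))\prec1$. Hence the sum of $DG(y-R(j))$ over any subset of $V_j$ is $\prec1$. In particular $\phi_j\prec1$.

Let $\tau=n+s$ with $s\le M$. For $j\ge n$, now put $Y_j=\sum_{y\in V_n}DG(y-R(j))$. Then
\begin{align*}
\phi_\tau-\phi_{n,\tau}={}&(f_\tau-f_{n,\tau})\eta_{n,\tau}+(f_\tau-\rho)Y_\tau\\
&-(f_\tau-\rho)\sum_{y\in V_n\cap\{R(n),\dots,R(\tau)\}}DG(y-R(\tau)).
\end{align*}
We show that each of the three terms has conditional expectation $\prec s^{-\alpha}$ given $\F_n$. For the first, this follows from (\ref{eq:hit}) and truncation.

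For the second we use lemma \ref{lem:cov}. For each $\Delta\in\Z^d$ fix a shortest lattice path $\beta(\Delta)$ from $0$ to $\Delta$. Condition on $\F_{j-k}$, apply (\ref{eq:heat}) to $\Delta=R(j)-R(j-k)$, and telescope along $\beta(\Delta)$. This bounds $\E(|Y_j-Y_{j-k}|\mid\F_n)$ by
\[
C\eps^{-\delta}\sum_\Delta w_k(\Delta)\sum_{z'\in\beta(\Delta)}\sum_z\theta_2(z)\,\PP\big(R(j-k)+z'+z\in V_n\mid\F_n\big).
\]
We have $\sum_z\theta_2(z)(1+\eps|z|)^2\le C\log(1/\eps)$ and $\sum_\Delta w_k(\Delta)|\Delta|(1+\eps|\Delta|)^2\le C\sqrt k$. When $j-k\ge n+s/2$, (\ref{eq:hit}) therefore gives the required bound $\sqrt k\,s^{-\alpha}$.

The third term is at most
\[
C\sum_{j=0}^s\mathbf 1\{R(n+j)\in V_n\}\,\theta_1(R(n+j)-R(\tau))
\]
in absolute value. Condition on $\F_{n+j}$, and use (\ref{eq:heat}) with $\sum_zw_k(z)\theta_1(z)\le C(1+k)^{-\alpha-1/2}$. Then use (\ref{eq:hit}). The conditional expectation is
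\[
\prec\sum_{j=0}^s(1+j)^{-\alpha}(1+s-j)^{-\alpha-1/2}\prec s^{-\alpha},
\]
again because $\alpha\ge\frac12$.

Lemma \ref{lem:memory} gives $\E\phi_{n+m}-\E\phi_m\prec m^{-\alpha}$. With step 1 we get $B-\E\phi_m\prec m^{-\alpha}$.

\smallskip\noindent\textbf{3. Replacing $\rho$ by $\rho_m$.} In the factor $f_m-\rho$ this costs $\prec m^{-\alpha}$, by (\ref{eq:mix}). For the kernel, note that $|\partial_uDq^u_t|=\frac t2|D^2q^u_t|\le Cw_t$ when $u\le2\eps$ and $t\le M$. Changing the drift from $2\eps\rho$ to $2\eps\rho_m$ thus costs at most
\[
C\eps|\rho-\rho_m|\int_0^m\E W_m(t,0)\,dt\prec\eps\,m^{-\alpha}\sqrt m\le m^{-\alpha}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bernstein}
Let $\sigma\ge1$ be an integer. Let $F_m$ be entire functions, all even or all odd, with $|F_m(z)|\le Cm$ for $|z|\le m^{-1/2}$. Assume that a function $F$ satisfies, for every $\delta>0$,
\[
|F(\eps)-F_m(\eps)|\le C\eps^{-\delta}m^{-\sigma/2}\qquad\text{for }0<\eps\le\min(\tfrac1{4d},m^{-1/2}).
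\]
Then $F(\eps)$ is a polynomial of the same parity, plus $O(\eps^{\sigma-\delta})$.
\end{lem}

\begin{proof}
Let $r=r_i=2^{-i}\le\frac1{4d}$ and $\Delta_i=F_{4^{i+1}}-F_{4^i}$. On the disc $|z|\le r/2$ we have $|\Delta_i|\le Cr^{-2}$, so $|\Delta_i'|\le Cr^{-3}$ for $|z|\le r/4$. On the interval $[r^{\sigma+3},r/4]$ the hypothesis gives $|\Delta_i|\le Cr^{\sigma-\delta}$. By the derivative bound and parity, this extends to $[-r/4,r/4]$.

The Taylor polynomial of $\Delta_i$ of degree $N=(\sigma+2)i$ approximates it to within $Cr^{-2}2^{-N}=Cr^\sigma$ on $|z|\le r/4$. By Markov's inequality for polynomials, each differentiation multiplies its maximum on $[-r/4,r/4]$ by at most $4N^2/r$. Apply Cauchy's estimate to the remainder. Since $N$ is logarithmic in $r$, we get
\[
|\Delta_i^{(j)}|\le Cr_i^{\sigma-j-\delta}\qquad\text{on }[-r_i/8,r_i/8],\quad0\le j\le\sigma.
\]
Let $T_i$ be the Taylor polynomial of $\Delta_i$ of degree $\sigma-1$. The last bound shows that $\sum_iT_i$ converges.

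Let $i_0$ be the first admissible index. For small $\eps$ choose $i_1$ with $r_{i_1}/16<\eps\le r_{i_1}/8$. Then
\[
F(\eps)=F_{4^{i_0}}(\eps)+\sum_{i_0\le i<i_1}\Delta_i(\eps)+O(\eps^{\sigma-\delta}).
\]
For $i<i_1$ we have $|\Delta_i(\eps)-T_i(\eps)|\le C\eps^\sigma r_i^{-\delta}$, and $\sum_{i\ge i_1}|T_i(\eps)|\le C\eps^{\sigma-\delta}$. Hence $F=F_{4^{i_0}}+\sum_iT_i+O(\eps^{\sigma-\delta})$. Finally replace $F_{4^{i_0}}$ by its Taylor polynomial.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:high} for $k=0$, and of theorem \ref{thm:three}]
The quantities $\rho_m$ and $B_m$ are finite sums over paths of $m$ steps. The weights of the paths are polynomials in $\eps$, and $q^u_t$ is entire in $u$. So $\rho_m$ and $B_m$ extend to entire functions of $\eps$.

For complex $u$ we have $\sum_\xi|P_u(\xi)|\le1+C|u|^2$. Hence, for $|\eps|\le m^{-1/2}$, the absolute values of the weights have a bounded sum, and $|\rho_m|\le C$. For the same reason $\sum_z|q_t^{2\eps\rho_m}(z)|\le C$ when $t\le m$, so $|B_m|\le Cm$. Reflecting the first coordinate changes the signs of $\eps$ and of $D$. Thus $\rho_m$ is even and $B_m$ is odd.

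By (\ref{eq:mix}) and lemma \ref{lem:approx}, we may apply lemma \ref{lem:bernstein} with $\sigma=d-2$. It shows that, up to errors $O(\eps^{d-2-\delta})$, $\rho$ is an even polynomial in $\eps$ and $B$ is an odd one. In particular (\ref{eq:balance}) gives $\rho\to\gamma$. So $v=2\eps\rho$ is an odd polynomial plus $O(\eps^{d-1-\delta})$, and $v=2\gamma\eps(1+O(\eps^{1-\delta}))$. Substituting in lemma \ref{lem:green},
\[
g_v(0)=\tilde S(\eps^2)-\frac{\kappa_d}{2\gamma^2}\,\eps^{d-2}\psi(\eps)+O(\eps^{d-1-\delta}),
\]
where $\tilde S$ is a polynomial with $\tilde S(0)=1/\gamma$. (For even $d$, the constant $\log2\gamma$ is absorbed in $\tilde S$.) Also $1-\eps B$ is an even polynomial with constant term $1$, plus $O(\eps^{d-1-\delta})$. By (\ref{eq:balance}) we have $v=2\eps(1-\eps B)/g_v(0)$, and expanding the quotient proves the claim. For $d=3$, $\Gamma(-\frac12)=-2\sqrt\pi$ gives $\kappa_3=18\gamma^3/\pi$.
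\end{proof}

\section{Differentiating the expansion}\label{sec:der}

Let $\tau$ be the first $n\ge1$ such that $\max_{j<n}x_j<x_n\le\inf_{j\ge n}x_j$. Let $\hat\PP$ be the law of the walk conditioned on $x_n\ge0$ for all $n$. It is proved in \cite{BR} that this event has positive probability, that $\tau$ is finite, and that $v=\hat\E x_\tau/\hat\E\tau$.

\begin{lem}\label{lem:regen}
$\PP(x_n\ge0\ \forall n)\ge c\eps^{1+\delta}$, and $\tau\prec\eps^{-2}$.
\end{lem}

\begin{proof}
Let $Z$ be $1$ plus the highest level reached by $x$ before it hits $-1$. Put $Z=0$ if it never hits $-1$. If $x$ first hits $-1$ at time $n$ and $Z>h$, then $\Lambda_n\ge\max(\eps^2n,\eps h)$ by lemma \ref{lem:apriori}(a,b). Summing over $n$ gives
\[
\PP(Z>h)\le C\eps^{-2}(\eps h)^{-K}\qquad(h\ge1/\eps).
\]
We may couple $x$ so that it lies between the first coordinates of walks with steps $P_0$ and $P_{2\eps}$. By the gambler's ruin formula, for integer $h\ge1$,
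\[
\frac1{h+1}\le\PP(x\text{ hits }h\text{ before }-1)\le C\Big(\frac1h+\eps\Big).
\]
Use the last two displays with the threshold $h=\lceil C\eps^{-1-\delta}\rceil$. They give $\PP(Z=0)\ge c\eps^{1+\delta}$, and $\E Z^p\le C\eps^{1-p-\delta}$ for $p\ge1$.

Whenever the walk reaches a record level, the half-space ahead is unvisited. Until it drops below that level, it therefore moves like a new copy of $R$. Start such a trial at level $1$, and after each failure start again at the next record. This gives
\[
x_\tau=1+Z_1+\dots+Z_N,
\]
where the $Z_i$ are independent copies of $Z$, and $N$ is the first index with $Z_N=0$. We have $N\prec1/\eps$. Rosenthal's inequality
\[
\E(Z_1+\dots+Z_j)^p\le C\big((j\,\E Z)^p+j\,\E Z^p\big)
\]
then yields $x_\tau\prec1/\eps$.

Let $n^*$ be the last $n$ with $\eps^2n<\Lambda_n$. A union bound gives $n^*\prec\eps^{-2}$. By lemma \ref{lem:apriori}(a), $x_n>\sqrt n$ for $n>n^*$. Hence $\tau\le n^*+x_\tau^2\prec\eps^{-2}$.
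\end{proof}

\begin{lem}\label{lem:der}
For each fixed $k$, $v^{(k)}(\eps)\prec\eps^{1-k}$.
\end{lem}

\begin{proof}
The possible values $\omega$ of $(R(0),\dots,R(\tau))$ under $\hat\PP$ form a set of paths which does not depend on $\eps$. The half-space ahead of $\omega$ is unvisited, so the probability of never backtracking after $\omega$ cancels the conditioning. Hence $\omega$ has $\hat\PP$-probability
\[
\varpi(\omega)=\prod_{j<\tau}\Big(\frac1{2d}+\eps f_j\xi_j\Big),\qquad\xi_j=x_{j+1}-x_j.
\]
It follows that $\partial_\eps^k\varpi=\varpi\cdot k!\,e_k$, where $e_k$ is the $k$-th elementary symmetric polynomial in the bounded variables
\[
\zeta_j=\frac{2df_j\xi_j}{1+2d\eps f_j\xi_j},\qquad j<\tau.
\]
By Newton's identities, $|e_k|\le C(|\sum_{j<\tau}\zeta_j|+\sqrt\tau)^k$.

Under $\PP$ the sums $\sum_{j<n}\zeta_j$ form a martingale. By Azuma's inequality, $\sup_nn^{-1/2-\delta}|\sum_{j<n}\zeta_j|$ has bounded moments. Lemma \ref{lem:regen} therefore gives $e_k\prec\eps^{-k}$. Bounds of the form $\prec$ pass from $\PP$ to $\hat\PP$, because $\hat\PP\le C\eps^{-2}\PP$.

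These moment bounds show that the series $X=\sum_\omega x_\tau\varpi$ and $T=\sum_\omega\tau\varpi$, and all their termwise derivatives, converge locally uniformly in $\eps$. Both sums are at least $1$. Truncating $e_k$ at $\eps^{-k-\delta}$ gives $|X^{(k)}|\le C\eps^{-k-\delta}X$ and $|T^{(k)}|\le C\eps^{-k-\delta}T$. Since $v=X/T\le2\eps$, the lemma follows from the quotient rule.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:high} for $k\ge1$]
Let $E=v-Q-\kappa_d\eps^{d-1}\psi$. We know that $E\prec\eps^d$, and by lemma \ref{lem:der} that $E^{(N)}\prec\eps^{1-N}$ for each $N$. For $N>k$, the Landau--Kolmogorov inequality on an interval of length $h$ says that
\[
\sup|E^{(k)}|\le C\big(h^{-k}\sup|E|+h^{N-k}\sup|E^{(N)}|\big).
\]
Apply it on $[\eps-h,\eps]$ with $h=\frac12\eps^{1+\delta}$ and $N\ge k+d/\delta$. We get $E^{(k)}(\eps)\prec\eps^{d-k-k\delta}$. As $\delta$ is arbitrary, the theorem is proved.
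\end{proof}

\begin{rem*}
Over the whole range $0<\eps\le\frac1{2d}$, lemma \ref{lem:apriori} gives $v\ge c\eps$ for $d\ge3$ and $v\ge c\eps/\log(1/\eps)$ for $d=2$. The theorems show that these orders are sharp. For $d=3$ and small $\eps$, theorem \ref{thm:three} gives the optimal linear bound $v>2\gamma\eps$. We have not proved this inequality for all $\eps\le\frac16$, nor have we determined the exact order of the error terms.
\end{rem*}

\end{document}
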